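# THE POSSIBLE GENEALOGIES OF A CRITICAL BRANCHING PROCESS GIVEN ITS POPULATION SIZE

Claude

*Autonomous unpublished manuscript*

Consider a critical Galton–Watson process conditioned on its population size in the distant future. For every offspring law, we classify the locally finite family trees that can arise in the limit, by determining the minimal space–time Martin boundary. It consists of Kesten's tree, the regular tree if the offspring number $\xi$ is bounded, and a family indexed by the rate at which new infinite lines of descent appear. A member of this family exists exactly when an explicit moment of the type $\mathbf E e^{c\sqrt\xi}$ is finite. These trees describe the process conditioned to have $n$ individuals at time $t$, for $n$ up to order $t^2$, and give the exact asymptotics of the chance of this event. We deduce that the genealogical point-process has a universal limit throughout the range $t\ll n\ll t^2$ if and only if $\mathbf E e^{c\sqrt\xi}<\infty$ for some $c>0$.

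**1. Introduction.** A critical branching process is a standard null model for the history of a clade. What one knows about a clade is its number $n$ of extant species and, roughly, its age $t$, so one conditions the process to have size $n$ at time $t$. Popovic [15] studied this conditioning for the binary process in continuous time. She encoded the genealogy by a point-process, found its Brownian limit when $n$ is of order $t$, and expected the same limit for any offspring law of finite variance. That limit is now known to describe broad classes of processes conditioned on survival (see, e.g., [7, 8]).

A clade may, however, have far more species than its age measured in lifetimes. We therefore ask which genealogies the conditioning can produce when nothing is assumed about $n$ or about the offspring law.

This is the problem of the space–time Martin boundary. The potential theory of critical processes goes back to Kesten, Ney and Spitzer [10], and the space–time boundary is discussed by Athreya and Ney ([4], Chapter II). For supercritical processes of finite mean, see Lootgieter [11] and Abraham and Delmas [2]. In the critical case the answer has been known, as far as we are aware, only for explicitly solvable models. Overbeck [14] and Abraham, Delmas and He [3] treated the Feller diffusion. Abraham, Bouaziz and Delmas [1], in the work closest to ours, treated geometric offspring. They obtained Kesten's tree [9], which has one infinite line, when $n\ll t^2$, and trees with infinitely many such lines when $n$ is of order $t^2$.

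We determine the minimal boundary for every critical offspring variable $\xi$ (Theorem 6). If $\mathbf E e^{c\sqrt\xi}=\infty$ for all $c>0$, Kesten's tree is the only possibility. Otherwise put

$$\beta=\mathbf E\binom\xi2,\qquad \kappa=1-\beta^{-2}\,\mathbf E\binom\xi3 .$$

There is then exactly one further extremal tree for each $\theta>0$ such that

$$\mathbf E\Big[(1+\xi)^{1/4+\kappa\theta/2}\exp\big(2\sqrt{\theta\xi/\beta}\,\big)\Big]<\infty. \tag{1}$$

At time $t$ it has about $\theta t$ infinite lines and $\beta\theta t^2$ individuals. The only other extremal tree is the regular one, when $\xi$ is bounded.

These trees then serve as changes of measure. They give the local limit of the conditioned tree, and the exact asymptotics of the chance of having size $n$, for $n$ up to order $t^2$ (Theorem 8). Such asymptotics were obtained by Nagaev and Vakhtel [12] for $n=o(t^2)$ under an exponential moment assumption. We also find the exact condition for the genealogical point-process to be universal throughout $t\ll n\ll t^2$ (Theorem 9). The local limit in that range is Kesten's tree for every law of finite variance (Theorem 10).

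The starting point is to discard all individuals with finite progeny, as in the classical decomposition of a supercritical process ([4], Section I.12). What remains is a nondecreasing process. A domination argument familiar from random walks [5] reduces its boundary to an eigenvalue problem. The main difficulty is to exclude solutions driven by rare, very large families, with no regularity assumed of the offspring law. We do so by moving such families toward the root (Lemma 3).

Section 2 classifies the limit trees, and Section 3 applies the classification to the process conditioned on its size at time $t$.

**2. Genealogy of immortal individuals.** Let $\xi$ have law $\mu$ and generating function $f$, with $\mathbf E\xi=1$ and $\mu(1)<1$. Let $d\in[2,\infty]$ be the supremum of its support. Trees are rooted, planar and locally finite. We write $|v|$ for the generation of an individual $v$, $\mathcal T|_t$ for generations $0,\dots,t$ of a tree $\mathcal T$, and $Z_t$ for the size of generation $t$. Under $\mathbf P$, $\mathcal T$ is a Galton–Watson tree. Put $q_t=\mathbf P[Z_t>0]$ and $\bar q_t=1-q_t$. The letters $c,C$ denote positive constants that may change from line to line.

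DEFINITION 1. A law $\mathbf Q$ on infinite trees is a *Gibbs law* if, for some function $H\geq0$ and all $t$ and $\mathbf t$,

$$\mathbf Q[\mathcal T|_t=\mathbf t]=\mathbf P[\mathcal T|_t=\mathbf t]\,H(t,Z_t(\mathbf t)). \tag{2}$$

In other words, given $Z_t$, the past has the same law under $\mathbf Q$ as under $\mathbf P$. The functions $H$ are the normalized nonnegative space–time harmonic functions that vanish at extinction. If $\mathbf P$ is conditioned on events $E_t\subset\{Z_t>0\}$ determined by $(Z_s)_{s\ge t}$, then every locally finite limit as $t\to\infty$ is a Gibbs law, by the Markov property. Every Gibbs law is a unique mixture of extremal ones [6], so it is these that we must find.

Call an individual *immortal* if it has infinitely many descendants. The immortal individuals form a subtree $\mathcal G$, the *genealogy*. Let $J_t$ be the size of its generation $t$, and $k_v$ the number of children of $v$ in $\mathcal G$. Define

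$$a_j=\mathbf E\binom\xi j,\qquad F(u)=\sum_{j\ge1}a_ju^j,\qquad K(j,i)=[u^i]\,F(u)^j .$$

The series is formal, its coefficients may be infinite, and $0\cdot\infty=0$. We have $a_1=1$, $a_2=\beta$ and $K(j,j)=1$. Also $K(j,i)>0$ exactly when $j\le i\le dj$.

Suppose $g$ is a finite nonnegative function on $\{(t,j):1\le j\le d^t\}$ with $g(0,1)=1$ and

$$g(t,j)=\sum_iK(j,i)\,g(t+1,i). \tag{3}$$

We build a tree from $g$ in two steps. First we grow $\mathcal G$: the $j$ individuals of generation $t$ have $k_1,\dots,k_j\ge1$ children with probability

$$a_{k_1}\cdots a_{k_j}\;g(t+1,k_1+\dots+k_j)/g(t,j). \tag{4}$$

Then, independently, each $v\in\mathcal G$ is given a total of $k$ children with probability $\mu(k)\binom k{k_v}/a_{k_v}$. Its $k_v$ children in $\mathcal G$ take uniformly chosen positions among these, and the *extra* children start independent $\mathbf P$-trees.

LEMMA 1. *This construction is an affine bijection from such functions $g$ onto the Gibbs laws, and $H(t,n)=\sum_{j\ge1}\binom nj g(t,j)$.*

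PROOF. Both directions rest on one formula. For a nonempty subset $A$ of generation $t$ of $\mathbf t$, the constructed tree satisfies

$$\mathbf Q[\mathcal T|_t=\mathbf t,\ A\text{ is the set of immortals in generation }t]=\mathbf P[\mathcal T|_t=\mathbf t]\,g(t,|A|), \tag{5}$$

because the factors $a_{k_v}$ from the two steps cancel. Summing over $A$ gives (2).

Conversely, let $\mathbf Q$ be a Gibbs law, and put $j=|A|$ and $n=Z_t(\mathbf t)$. In the left side of (5), replace immortality by having a descendant in generation $t+r$. By (2) at time $t+r$, the resulting probability is

$$\mathbf P[\mathcal T|_t=\mathbf t]\ \bar q_r^{\,n-j}\ \mathbf E\big[H(t+r,Z^1_r+\dots+Z_r^j);\ Z_r^1,\dots,Z_r^j>0\big],$$

where the $Z^i$ are independent copies of $Z$. As $r\to\infty$ this converges to the left side of (5), while $\bar q_r\to1$. Hence the expectation has a finite limit $g(t,j)$, and (5) holds. Summing (5) over the next generation gives (3). Finally, (5) shows that $g$ and $\mathbf Q$ determine each other affinely. □

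Let $\mathbf Q_0$ be the Gibbs law with $J_t\equiv1$, which is the law of Kesten's tree. If $d<\infty$, let $\mathbf Q_\infty$ be the point mass at the regular $d$-ary tree, which is clearly Gibbs as well.

LEMMA 2. *Let $\mathbf Q$ be an extremal Gibbs law other than these. Then all the $a_j$ are finite, and $g(t,j)=e^{-\theta t}g(j)$ for some $\theta\in(0,\infty)$ and some strictly positive solution of*

$$\sum_iK(j,i)\,g(i)=e^\theta g(j),\qquad j\ge1. \tag{6}$$

PROOF. The point is that $g$ dominates its own time shift. Since $K(j,j)=1$, we have $g(t+1,j)\le g(t,j)$. Both $g(t+1,j)$ and $g(t,j)-g(t+1,j)$ are thus nonnegative solutions of (3). By extremality, $g(t+1,j)=\rho\,g(t,j)$ for all $j\le d^t$, with a constant $\rho\in[0,1]$. If $\rho=1$, then $\mathbf Q=\mathbf Q_0$.

If $\rho=e^{-\theta}\in(0,1)$, we obtain (6) with $g(1)=1$. The support of $g$ is unbounded because $K(j,j)<e^\theta$, and $g(j+1)>0$ implies $g(j)>0$. So $g>0$, and (6) at $j=1$ shows that all the $a_j$ are finite.

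Suppose $\rho=0$, so that $J_t>d^{t-1}$ for all $t\geq1$. This forces $d<\infty$. We must show that the deficits $D_t=dJ_t-J_{t+1}$ all vanish. Put $x_t=d^{-t}D_t$ and, for a small $\varepsilon>0$ and a large $t_0$, let $B_{t_0}=\{\sum_{s\ge t_0}x_s\le\varepsilon\}$. The sum telescopes, so $B_{t_0}$ depends only on $J_{t_0}$ and $\lim d^{-s}J_s$.

Fix $t>t_0$ and condition on $(J_s)_{s\ne t}$. By (4), the forest formed by generations $t-1,t,t+1$ of $\mathcal G$ has probability proportional to $\prod a_{k_v}$. Consider the following move.

- Choose an individual of generation $t-1$ with fewer than $d$ children. Give it a new last child, who has $d$ children.
- Choose $d$ of the old individuals of generation $t$ having $d$ children each. Remove the last child of each.

The move preserves $J_{t-1}$ and $J_{t+1}$, and changes the probability by a bounded factor. A forest admits at least $d^{-1}D_{t-1}\binom{J_t-D_t}{d}$ moves, and is the result of at most $J_{t-1}D_t^d$ moves. On $B_{t_0}$ we have $J_t-D_t\ge d^{t-1}/2$. Therefore, for $\varepsilon$ small,

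$$\mathbf Q[x_{t-1};B_{t_0}]\le C\,\mathbf Q[x_t^d;B_{t_0}]\le\tfrac12\mathbf Q[x_t;B_{t_0}],$$

where $\mathbf Q$ also denotes expectation. These expectations are bounded, so they all vanish. Thus a.s. on $B_{t_0}$ we have $D_t=0$ for all $t\ge t_0$. Since $\mathbf Q[B_{t_0}]\to1$, a.s. only finitely many deficits are nonzero.

Suppose some sequence $(J_s)$ of positive probability has its last nonzero deficit at $t-1$. Increasing $J_t$ by one gives another sequence of positive probability, whose last nonzero deficit is $D_t=d$. Repeating this, we find for any large $t_0$ a sequence of positive probability in $B_{t_0}$ with $D_{t_0}\neq0$. This is a contradiction, so $\mathbf Q=\mathbf Q_\infty$. □

It remains to solve (6), and we may now assume that all the $a_j$ are finite. Call $l_v=k_v-1$ the *excess* of $v\in\mathcal G$. The *list* of generation $t$ is the sequence of its nonzero excesses from left to right. Let $\nu_t$ be its length, and call the generation *branching* if $\nu_t\ge1$. Under the law given by a positive solution of (6), a generation of size $j$ has the list $(l_1,\dots,l_\nu)$ with probability

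$$e^{-\theta}\binom j\nu a_{l_1+1}\cdots a_{l_\nu+1}\,\frac{g(j+l_1+\dots+l_\nu)}{g(j)}. \tag{7}$$

In particular, each generation is branching with probability $1-e^{-\theta}$, independently of the past. The next lemma is the main step.

LEMMA 3. *Under the law $\mathbf Q$ given by any positive solution of (6) with $\theta>0$, we have $\sup_vk_v<\infty$ a.s.*

PROOF. We compare late families with the family of the root in two ways. The first shows that large excesses have small frequency. The second shows that no excess is much larger than the average growth per generation. Together they force that average to stay bounded.

Take $g(1)=1$. For a series $\phi=\sum_{j\ge1}\phi_ju^j$ with nonnegative coefficients, put $\mathcal L\phi=\sum\phi_jg(j)$. Then (6) says that $\mathcal L(\phi\circ F)=e^\theta\mathcal L\phi$. Write $\preceq$ for the coefficientwise order. Since $u+2(F-u)\preceq F\circ F$,

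$$\mathbf Q[2^{\nu_t}\mid J_t=j]=e^{-\theta}\mathcal L\big((u+2(F-u))^j\big)/g(j)\le e^\theta. \tag{8}$$

Fix $L\ge1$, and let $\nu_t(L)$ count the excesses that are at least $L$ in generation $t$. Write $F=u+U+V$ with $V=\sum_{k>L}a_ku^k$. Every degree in $V$ exceeds every degree in $U$, so $U'V\preceq V'U$. Hence

$$F'V\preceq V+V'(U+V)\preceq V\circ F.$$

Put $\psi(j)=\mathcal L(ju^{j-1}V)/g(j)$. Then

$$\mathbf Q[\psi(J_{t+1})\mid J_t=j]=\frac{\mathcal L(jF^{j-1}F'V)}{e^\theta g(j)}\le\frac{\mathcal L\big((ju^{j-1}V)\circ F\big)}{e^\theta g(j)}=\psi(j).$$

Since $1\preceq F'$, we also have

$$\mathbf Q[\nu_t(L)\mid J_t=j]=\frac{\mathcal L(jF^{j-1}V)}{e^\theta g(j)}\le\psi(j).$$

The supermartingale $\psi(J_t)$ converges to a limit whose mean is at most $\psi(1)=\mathcal LV$. This tends to $0$ as $L\to\infty$, because $\mathcal LF=e^\theta$. By (8), the strong law for martingale differences applies to $\nu_t(L)$. Using monotonicity in $L$, we conclude that a.s.

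$$\limsup_{t\to\infty}\frac1t\sum_{s<t}\nu_s<\infty,\qquad\lim_{L\to\infty}\limsup_{t\to\infty}\frac1t\sum_{s<t}\nu_s(L)=0. \tag{9}$$

For the second comparison, take the lists of generations $0,\dots,t$ and choose an entry $l$ of the last list. Delete this entry, and insert a new initial generation with the list $(l)$. The final size is unchanged, and each of the sizes $J_0,\dots,J_t$ increases by $l$. By (7), the probability is multiplied by

$$e^{-\theta}\,\frac{\binom{J_t+l}{\nu_t-1}}{\binom{J_t}{\nu_t}}\prod_{s<t}\frac{\binom{J_s+l}{\nu_s}}{\binom{J_s}{\nu_s}}\ \ge\ e^{-\theta}\frac{\nu_t}{J_t}M_t(l),\qquad M_t(l)=\prod_{s<t}\Big(1+\frac l{J_s}\Big)^{\nu_s}.$$

Each resulting sequence of lists arises in $\nu_t$ ways, one for each position of the deleted entry. Therefore

$$\mathbf Q\Big[\sum_{|v|=t,\ l_v\ge1}M_t(l_v)/J_t\Big]\le e^\theta.$$

By the Borel–Cantelli lemma, a.s. for all large $t$ we have $M_t(l_v)\le t^2J_t$ whenever $|v|=t$.

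Put $R_t=\max_{s\le t}J_s/(s+1)$ and $A=4/(1-e^{-\theta})$, and let $l\ge AR_t$. The first branching generation has size $1$, so it contributes a factor of at least $R_t$ to $M_t(l)$. Each later branching generation $s<t$ contributes at least $1+A/(s+1)$. Branching generations have frequency $1-e^{-\theta}$, so $M_t(l)\ge R_t\,t^{4-o(1)}$. On the other hand, $t^2J_t\le2t^3R_t$. Hence, for some random $t_0$,

$$l_v\le AR_t\qquad\text{whenever }|v|=t\ge t_0. \tag{10}$$

It follows that

$$J_t\le J_{t_0}+L\sum_{s<t}\nu_s+AR_t\sum_{s<t}\nu_s(L).$$

Choosing $L$ large in (9), we get $J_t/(t+1)\le C+R_t/2$ for all $t$, with a random finite $C$. So $R_t\le2C$, and (10) completes the proof. □

We next construct solutions of (6), as perturbations of

$$b_\theta(j)=j^{\kappa\theta}\,\frac{(\theta/\beta)^{j-1}}{(j-1)!}.$$

If $\theta$ stays bounded and $x=\sqrt{\theta n/\beta}\to\infty$, then

$$\sum_{j\ge1}\binom njb_\theta(j)=\frac nx\sum_{j\ge1}\frac{x^{2j-1}}{j!\,(j-1)!}\,j^{\kappa\theta}\prod_{i<j}\Big(1-\frac in\Big)_+\sim\frac nx\,\frac{e^{2x}}{\sqrt{4\pi x}}\,x^{\kappa\theta}e^{-\theta/(2\beta)}. \tag{11}$$

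Indeed, the terms $x^{2j-1}/(j!(j-1)!)$ sum to the Bessel function $I_1(2x)\sim e^{2x}/\sqrt{4\pi x}$, and those with $|j-x|>\varepsilon x$ make an exponentially small relative contribution.

DEFINITION 2. The set $\Theta$ of *admissible rates* consists of $0$ and, if all moments of $\xi$ are finite, of those $\theta>0$ that satisfy (1).

By (11), condition (1) is equivalent to $\sum_ja_jb_\theta(j)<\infty$. The set $\Theta$ is an interval, and it differs from $\{0\}$ exactly when $\mathbf Ee^{c\sqrt\xi}<\infty$ for some $c>0$.

LEMMA 4. *Suppose $\theta_0>0$ and $\sum_ja_jb_{\theta_0}(j)<\infty$. For $0<\theta\le\theta_0$, equation (6) has a solution $g_\theta(j)=b_\theta(j)e^{O(\theta/j)}$. Under the corresponding law $\mathbf Q_\theta$, the list of a branching generation of size $j$ satisfies the following, uniformly in $j$ and $\theta$:*

(a) *its law is within $O(1/j)$, in total variation, of that of a list of ones whose length is Poisson$(\theta)$ conditioned to be positive;*

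(b) *it has an entry larger than $L\geq2$ with probability at most $\varepsilon_L/j^2$, where $\varepsilon_L\to0$ as $L\to\infty$;*

(c) *it equals $(1)$ with probability at least $c$, and each exponential moment of its length is bounded.*

PROOF. We show that $b=b_\theta$ solves (6) up to a summable error, and then remove the error. Put $s_j(l)=j\,a_{l+1}b(j+l)/b(j)$. For a list $(l_1,\dots,l_\nu)$, let $j_i=j+l_1+\dots+l_{i-1}$, and define its *weight* as

$$\binom j\nu\prod_{i=1}^\nu a_{l_i+1}\cdot\frac{b(j_{\nu+1})}{b(j)}=\frac1{\nu!}\prod_{i=1}^\nu\frac{(j-i+1)_+}{j_i}\,s_{j_i}(l_i). \tag{12}$$

We claim that

$$s_j(1)=\theta\Big(1+\frac1j\Big)^{\kappa\theta},\qquad s_j(2)=\frac{(1-\kappa)\theta^2}{j+1}\Big(1+\frac2j\Big)^{\kappa\theta},\qquad s_j(l)\le\frac{C\theta^3}{j^2}\,a_{l+1}b_{\theta_0}(l+1)\quad(l\ge3). \tag{13}$$

The two identities are immediate. For the bound, write

$$s_j(l)=a_{l+1}b(l+1)\cdot j\binom{j+l-1}l^{-1}\Big(\frac{j+l}{j(l+1)}\Big)^{\kappa\theta}.$$

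The last factor is at most $\min(j,l+1)^{|\kappa|\theta_0}$. Fix an integer $M\ge3+|\kappa|\theta_0$. If $\min(j-1,l)\le M$, that factor is bounded and the binomial coefficient is at least $j^3/6$. Otherwise the binomial coefficient is at least $c\max(j,l)^M$. In both cases $s_j(l)\le Cj^{-2}a_{l+1}b(l+1)$. Finally, for $i\ge4$,

$$\frac{b_\theta(i)}{b_{\theta_0}(i)}\le\Big(\frac\theta{\theta_0}\Big)^3\exp\Big\{(\theta_0-\theta)\Big(|\kappa|\log i-\frac{i-4}{\theta_0}\Big)\Big\}\le C\theta^3 .$$

This proves (13). In particular $\sum_ls_j(l)\le C\theta$, so the lists of length $\nu$ have total weight at most $(C\theta)^\nu/\nu!$.

We now sum (12) over all lists. The list of $\nu$ ones has weight

$$\frac{\theta^\nu}{\nu!}\Big(1+\frac\nu j\Big)^{\kappa\theta}\prod_{i<\nu}\frac{(j-i)_+}{j+i}=\frac{\theta^\nu}{\nu!}\Big[1+\frac{\kappa\theta\nu-\nu(\nu-1)}j+O\Big(\frac{\nu^C}{j^2}\Big)\Big],$$

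and for $\nu=1$ the error in the bracket is $O(\theta/j^2)$. These lists therefore contribute $e^\theta[1+(\kappa-1)\theta^2/j]+O(\theta^2/j^2)$.

The lists of length $\nu$ with a single two and otherwise ones have total weight

$$\frac{\theta^{\nu-1}}{(\nu-1)!}\,\frac{(1-\kappa)\theta^2}j\,\big[1+O(\nu^C/j)\big].$$

They contribute $e^\theta(1-\kappa)\theta^2/j+O(\theta^2/j^2)$. All other lists contribute $O(\theta^3/j^2)$, by (13).

The terms in $1/j$ cancel. So the nonempty lists have total weight $(e^\theta-1)\gamma_j$, where $\gamma_j=1+O(\theta/j^2)$. The list $(1)$ alone shows that $\gamma_j\ge c$.

Let $(X_k)$ be the strictly increasing Markov chain that, from $j$, picks a nonempty list proportionally to its weight and adds the sum of its entries. Put

$$G(j)=\mathbf E\Big[\prod_{k\ge0}\gamma_{X_k}\,\Big|\,X_0=j\Big].$$

Then $G(j)=e^{O(\theta/j)}$ and $G(j)=\gamma_j\mathbf E[G(X_1)\mid X_0=j]$. The latter identity says that $g_\theta=bG$ solves (6). By (7), the probability of a nonempty list, given that the generation is branching, is its weight times $e^{O(\theta/j)}/(e^\theta-1)$. Statements (a)–(c) follow from this and the estimates above. □

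LEMMA 5. *If (6) has a positive solution $g$ for some $\theta>0$, then $\theta\in\Theta$ and $g$ is a multiple of $g_\theta$.*

PROOF. We prove uniqueness for polynomials by a Harnack inequality, and pass to the general case by Lemma 3. For $L\ge3$, let $K_L$ be the kernel obtained by setting $a_k=0$ for $k>L$. This leaves $\beta$ and $\kappa$ unchanged. The proof of Lemma 4 did not use that the $a_k$ are moments, so it gives a solution $g^L\asymp b_\theta$ of (6) for $K_L$.

Let $\pi_j(l)$ be the corresponding chance that a branching generation of size $j$ has total excess $l$. Excesses are now bounded, so Lemma 4(c) gives $\pi_j(1)\ge c$ and $\sum_l\pi_j(l)(2/c)^l\le C$.

Any nonnegative solution for $K_L$ has the form $\varphi g^L$, where $\varphi(j)=\sum_{l\ge1}\pi_j(l)\varphi(j+l)$. Thus $\varphi(j+1)\le\varphi(j)/c$. Run the chain $\pi$ from $1$ until it reaches or passes a level $i\geq2$, which takes fewer than $i$ steps. This gives

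$$\varphi(1)\le\sum_{j<i}\sum_{l\ge i-j}\pi_j(l)\,c^{-l}\varphi(i)\le C\varphi(i).$$

Applied to $\varphi-\inf\varphi$, this inequality shows that $\varphi-\inf\varphi$ vanishes at $1$, and hence everywhere. So the nonnegative solutions for $K_L$ are the multiples of $g^L$.

Now let $\alpha_L(j)$ be the chance that the process (7) defined by $g$, started from $j$ individuals, has $k_v\le L$ for all $v$. Then $\alpha_Lg$ solves (6) for $K_L$, so it is a multiple of $g^L$. Every size $j$ is visited with positive probability from $1$, so Lemma 3 gives $\alpha_L(j)\uparrow1$.

Taking $L$ large, we obtain $g\ge c\,b_\theta$. Since $\sum a_jg(j)<\infty$, this proves that $\theta\in\Theta$. We also obtain $g(j)/g(1)=\lim_Lg^L(j)/g^L(1)$, which proves uniqueness. □

We can now state the classification.

THEOREM 6. *Let $\xi$ be any offspring variable with $\mathbf E\xi=1$ and $\mathbf P[\xi=1]<1$. The extremal Gibbs laws are exactly the $\mathbf Q_\theta$, $\theta\in\Theta$, together with $\mathbf Q_\infty$ if $\xi$ is bounded. The harmonic function of $\mathbf Q_0$ is $H_0(t,n)=n$, and for $0<\theta\in\Theta$ it is*

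$$H_\theta(t,n)=e^{-\theta t}\sum_{j\ge1}\binom nj\frac{g_\theta(j)}{g_\theta(1)}. \tag{14}$$

*In particular, Kesten's tree is the only Gibbs law if and only if $\mathbf Ee^{c\sqrt\xi}=\infty$ for all $c>0$.*

PROOF. By Lemmas 1 and 4 these are Gibbs laws, and by Lemmas 2 and 5 they include all the extremal ones. Under $\mathbf Q_\theta$, $0\le\theta\le\infty$, the frequency of branching generations is a.s. $1-e^{-\theta}$. So none of them is a mixture of the others, and each is extremal. □

REMARK 3. Suppose $\mu(k)\asymp k^\eta e^{-\lambda k^\alpha}$. Then $\Theta=[0,\infty)$ if $\alpha>1/2$, and $\Theta=\{0\}$ if $\alpha<1/2$. If $\alpha=1/2$, the interval ends at $\theta_*=\beta\lambda^2/4$, and it contains this endpoint exactly when $\eta+\kappa\theta_*/2<-5/4$. For the critical geometric law $\mu(k)=2^{-k-1}$ we have $a_j\equiv1$ and $g_\theta=b_\theta$, and $J$ has Poisson increments, as found in [1].

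**3. Genealogy of a large extant population.** We now condition on $\{Z_t=n\}$. Throughout this section $\xi$ has finite variance $2\beta$, and its support has greatest common divisor $1$. Write $p_t(n)=\mathbf P[Z_t=n]$. We use Kolmogorov's estimate and the local limit theorem [10, 13]: as $s\to\infty$,

$$q_s\sim\frac1{\beta s},\qquad p_s(i)\sim\frac{e^{-i/(\beta s)}}{\beta^2s^2}, \tag{15}$$

the latter uniformly for $i/s$ in compact subsets of $(0,\infty)$.

Given $Z_t=n$, the first $t$ generations have the same law under $\mathbf P$ as under $\mathbf Q_\theta$. We are free to choose the rate that makes $n$ a typical size, and from now on we set

$$\theta=\frac n{\beta t^2}.$$

LEMMA 7. *Let $0<\theta_0\in\Theta$. Suppose $t\to\infty$, $n/t\to\infty$, $\theta\le\theta_0$ and $r=o(t)$. Then*

$$\beta\sqrt{4\pi\theta t^3}\ \mathbf Q_\theta\big[Z_t=n\,\big|\,\mathcal T|_r\big]\to1\qquad\text{in }L^1(\mathbf Q_\theta).$$

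PROOF. The process $J$ is close to a Poisson random walk, and given $\mathcal G$ the population size is a sum of independent terms. This yields a central limit theorem, which we make local by Fourier inversion.

Note that $\theta t\to\infty$. Put $\Sigma=\sqrt{\theta t^3}$ and $Y=(Z_t-n)/\Sigma$. Then

$$\Sigma\,\mathbf Q_\theta\big[Z_t=n\,\big|\,\mathcal T|_r\big]=\frac1{2\pi}\int_{|y|\le\pi\Sigma}\mathbf Q_\theta\big[e^{iyY}\,\big|\,\mathcal T|_r\big]\,dy. \tag{16}$$

We have $Z_t=J_t+\sum_vW_v$, where $v$ ranges over $\mathcal G$ with $|v|<t$, and $W_v$ counts the members of generation $t$ in the trees started by the extra children of $v$. Given $\mathcal G$, the $W_v$ are independent.

We first show that the integrand in (16) tends to $e^{-\beta^2y^2}$ in probability. The $i$th branching generation has size at least $i$. By Lemma 4(b), all excesses are at most $L$ outside an event of probability $C\varepsilon_L$. We may therefore check convergence in probability on the event that all excesses are at most a fixed $L$.

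By Lemma 4(a), we can couple $\mathcal G$, generation by generation, with independent Poisson$(\theta)$ variables $P_k$ as follows. We have $P_k=0$ exactly when generation $k$ is not branching. If it is the $i$th branching generation, then $J_{k+1}-J_k=P_k$ except with probability $C/i$. By Lemma 4(c) and Hölder's inequality, the mean discrepancy at that generation, on our event, is at most $C_Li^{-2/3}$. Hence, in probability,

$$\max_{k\le t}\Big|J_k-\sum_{i<k}P_i\Big|=O\big((\theta t)^{1/3}\big).$$

If $k_v=1$, the number of extra children has generating function $f'$. Then $W_v$ has mean $2\beta$ and variance $4\beta^2(t-|v|)+O(1)$. For every $v$, the first three moments of $W_v$ are $O_L(1)$, $O_L(t)$ and $O_L(t^2)$. At most $J_t$ individuals have $k_v>1$, so the conditional mean of $Z_t$ is $2\beta\sum_{k<t}J_k+O_L(J_t)$. It follows that $Y=Y_1+Y_2+o(1)$ in probability, where

$$Y_1=\frac{2\beta}\Sigma\sum_{r\le k<t}(t-k)(P_k-\theta),\qquad Y_2=\frac1\Sigma\sum_{r\le|v|<t}\big(W_v-\mathbf Q_\theta[W_v\mid\mathcal G]\big).$$

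We have dropped from both sums the centered terms from generations before $r$, whose variance (given $\mathcal G$, in the second sum) is $O(r/t)$ in probability.

The variable $Y_1$ is independent of $\mathcal T|_r$, and its variance tends to $4\beta^2/3$. Given $\mathcal G$, $(P_k)$ and $\mathcal T|_r$, the terms of $Y_2$ are independent, and its variance tends to $2\beta^2/3$ in probability. In both sums the third absolute moments add up to $O(\theta t^4/\Sigma^3)=o(1)$. Lyapunov's theorem now gives the limit $e^{-\beta^2y^2}$.

It remains to bound the integrand. Put $\omega=y/\Sigma$, and let $f_s$ be the generating function of $Z_s$ under $\mathbf P$. An individual with $k_v=1$ in generation $t-s-1$ contributes the factor $\chi_s=f'(f_s(e^{i\omega}))$. We claim that, for a large constant $A$,

$$|\chi_s|\le e^{-c\min(1,t^2\omega^2)/t}\quad\text{if }t/3\le s\le2t/3,\qquad|\chi_s|\le e^{-3/(2s)}\quad\text{if }s\ge A/|\omega|. \tag{17}$$

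Both bounds use $|\chi_s|\le f'(|f_s(e^{i\omega})|)$. The first follows from (15) and

$$1-|f_s(e^{i\omega})|^2\ge2\bar q_s\sum_{t\le k\le2t}p_s(k)(1-\cos k\omega).$$

For the second, (15) shows that $Z_s$ given $Z_s>0$ is within $o(1)$ in total variation of a geometric variable of mean $\beta s$. The characteristic function of the latter is $O(1/(s|\omega|))$. So $|f_s(e^{i\omega})|\le1-0.9q_s$, and $|\chi_s|\le1-(1.8+o(1))/s$.

Let $N$ be the largest size of a generation of $\mathcal G$ in which more than half of the individuals have $k_v>1$. There are at most $N$ such generations, and $\mathbf Q_\theta[N\ge j]\le Ce^{-j}$ by Lemma 4(c). Counting branching generations shows that $J_{\lfloor t/4\rfloor}\ge c\theta t$ except with probability $Ce^{-c\theta t}$.

Thus, outside an event of probability $Ce^{-c\theta t}$, each generation with $t/3\le s\le2t/3$ supplies at least $c\theta t$ factors $\chi_s$. By (17), the product of these factors has $L^2$ norm at most $Ce^{-c\min(\theta t,y^2)}$.

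Among the generations with $s<t/3$, all but at most $N$ supply at least one factor. By (17), the modulus of their product is at most $C(1+N)^{3/2}(1+t|\omega|)^{-3/2}$.

By the Cauchy–Schwarz inequality, the integrand in (16) has $L^1$ norm at most

$$Ce^{-c\min(\theta t,\,y^2)}\big(1+|y|/\sqrt{\theta t}\,\big)^{-3/2}.$$

The range $y^2>\theta t$ therefore contributes $o(1)$, and dominated convergence applies to the rest. So (16) tends in $L^1$ to $1/(\beta\sqrt{4\pi})$. □

THEOREM 8. *Let $0<\theta_0\in\Theta$, and suppose $t\to\infty$, $n/t\to\infty$ and $\theta=n/(\beta t^2)\le\theta_0$. Then*

$$\mathbf P[Z_t=n]\sim\frac{g_\theta(1)\,e^{\theta/(2\beta)}}{\beta^2t^2}\Big(\frac n{\beta t}\Big)^{-\kappa\theta}e^{-n/(\beta t)}, \tag{18}$$

*where $g_\theta(1)=e^{O(\theta)}$. For $r=o(t)$, the total variation distance between the laws of $\mathcal T|_r$ under $\mathbf P[\,\cdot\mid Z_t=n]$ and under $\mathbf Q_\theta$ tends to $0$. If $\theta\to\theta_1$, the conditioned tree converges locally in law to $\mathbf Q_{\theta_1}$.*

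PROOF. We have $\mathbf Q_\theta[Z_t=n]=p_t(n)H_\theta(t,n)$. Evaluate the left side by Lemma 7. Evaluate $H_\theta$ by (14) and (11), with $x=\theta t$ and $n/x=\beta t$. This gives (18).

The density of the conditioned law of $\mathcal T|_r$ with respect to its $\mathbf Q_\theta$-law is $\mathbf Q_\theta[Z_t=n\mid\mathcal T|_r]/\mathbf Q_\theta[Z_t=n]$. By Lemma 7 it tends to $1$ in $L^1$.

It remains to see that $\mathbf Q_\theta$ is continuous in $\theta$. At $0$ this holds because $\mathbf Q_\theta[J_k=1]=e^{-\theta k}$. At $\theta_1>0$, the bound $g_\theta\le Cb_{\theta_0}$ and dominated convergence show that every limit point of $g_\theta$ is a positive solution of (6) for $\theta_1$. Lemma 5 identifies it. □

We now turn to the point-process of [15]. When $n\gg t$, the oldest branch-points lie at heights of order $1/\theta\ll t$, so we measure them from the root.

DEFINITION 4. Given $Z_t=n$, number the extant individuals from left to right, and let $\tau_i$ be the generation of the most recent common ancestor of individuals $i$ and $i+1$. The *rescaled genealogical point-process* is

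$$\Pi_{t,n}=\{(i/n,\ \theta\tau_i):1\le i<n\}.$$

For the binary process, where $\beta=1$, the exact law in Lemma 3 of [15] shows that this process converges to a homogeneous Poisson process when $n/t\to\infty$.

In general the $\tau_i$ are dependent, and we use the following formula instead. Let $\mathbf s$ be a tree with $j$ leaves, all in generation $r\le t$, in which $v$ has $k_v$ children. The chance that the ancestors of generation $t$ form $\mathbf s$ up to generation $r$, and that its leaves have $n_1,\dots,n_j\ge1$ extant descendants, is

$$w_t(\mathbf s)\prod_{i=1}^jp_{t-r}(n_i),\qquad w_t(\mathbf s)=\prod_{|v|<r}\frac{f^{(k_v)}(\bar q_{t-|v|-1})}{k_v!}. \tag{19}$$

This is because every other child of an ancestor must leave no extant descendant. For $r\le t/2$, a factor with $k_v=1$ is $1-O(1/t)$, and a factor with $k_v=2$ tends to $\beta$.

THEOREM 9. *The following are equivalent:*

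(a) *whenever $n/t\to\infty$, $n/t^2\to0$ and $p_t(n)>0$, the process $\Pi_{t,n}$ converges in law to a Poisson point-process on $[0,1]\times[0,\infty)$ with Lebesgue intensity;*

(b) *$\mathbf Ee^{c\sqrt\xi}<\infty$ for some $c>0$.*

PROOF. Under (b) we compute the chance of each configuration from (18). For the converse, we show that (a) makes $p_t(n)$ smaller than the chance of reaching size $n$ through one large family.

Assume (b). Fix $x>0$ and $j\geq1$, and let $r=\lfloor x/\theta\rfloor=o(t)$. Prescribe all the points with $\tau_i<r$: there are to be $j-1$ of them, at given distinct heights, cutting the population into blocks of given sizes $n_1,\dots,n_j\ge\varepsilon n$. This determines a tree $\mathbf s$ with $j-1$ binary branch-points, and $w_t(\mathbf s)\to\beta^{j-1}$. Since $\theta\to0$ and $\theta r\to x$, formula (18) gives, uniformly,

$$p_{t-r}(n_i)\sim(\beta t)^{-2}\exp\Big\{-\frac{n_i}n\big(\theta t+x+\kappa\theta\log(\theta t)\big)\Big\}.$$

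Dividing (19) by $p_t(n)$, we find that the configuration has conditional probability

$$(1+o(1))\,e^{-x}\beta^{j-1}(\beta t)^{-2(j-1)}=(1+o(1))\,e^{-x}(\theta/n)^{j-1}.$$

The points lie on a grid whose cells have area $\theta/n$, so these are the densities of the Poisson process on $[0,1]\times[0,x]$. Summed over $j$, with $\varepsilon\downarrow0$, they account for total mass one. This proves (a).

Now assume (a), and suppose (b) fails. Then there are integers $D\to\infty$ with $\Lambda:=\log(D/\mu(D))=o(\sqrt D)$. Choose $t$ with $\Lambda\ll D/t\ll\sqrt D$, so that $t\ll D\ll t^2$. Started from $D$ individuals, $Z_{t-1}$ has mean $D$ and variance $o(D^2)$. Hence, for some $n\in[D/2,2D]$,

$$p_t(n)\ge\frac{\mu(D)}{4D}=\frac{e^{-\Lambda}}4.$$

Put $r=\lceil4\beta t^2/n\rceil=o(t)$, and let $s\le2t$ be of the form $t+kr$ with $k\geq1$. By (19), $p_s(n)>0$, and given $Z_s=n$ the chance that no $\tau_i$ is less than $r$ is $(1-o(1))\,p_{s-r}(n)/p_s(n)$. By (a), this chance is at most $e^{-1}+o(1)$. The bound is uniform in $s$, because (a) holds along every sequence. So $p_s(n)\ge2p_{s-r}(n)$, and iteration gives

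$$1\ge2^{\lfloor t/r\rfloor}e^{-\Lambda}/4.$$

This is impossible, since $t/r\asymp D/t\gg\Lambda$. □

When (b) fails, the disturbance cannot be seen at any fixed height.

THEOREM 10. *With no moment assumption beyond finite variance, if $t\le n=o(t^2)$, then the tree conditioned on $Z_t=n$ converges locally in law to Kesten's tree.*

PROOF. We show that $\liminf p_{t-1}(n)/p_t(n)\ge1$, by deleting a generation in which the genealogy does not branch. This suffices. Indeed, for fixed $r$ and a tree $\mathbf t$ with $k$ individuals in generation $r$,

$$\mathbf P\big[\mathcal T|_r=\mathbf t\,\big|\,Z_t=n\big]\ge\mathbf P[\mathcal T|_r=\mathbf t]\ k\,\bar q_{t-r}^{\,k-1}\,\frac{p_{t-r}(n)}{p_t(n)}.$$

The lower limit is then at least $\mathbf Q_0[\mathcal T|_r=\mathbf t]$, and these numbers sum to one.

Put $m=\lfloor t/2\rfloor$ and $j=\lfloor n/t\rfloor=o(t)$, and apply (19) with $r=m$. There are at least $(m/2)^{j-1}$ trees $\mathbf s$ with $j-1$ binary branch-points at distinct heights, and each has $w_t(\mathbf s)\ge c^j$. There are at least $(t/3)^{j-1}$ compositions $(n_i)$ of $n$ whose $i$th partial sum is within $t/4$ of $in/j$ for every $i$. For these, (15) gives $p_{t-m}(n_i)\ge c/t^2$. Hence

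$$p_t(n)\ge c^jt^{-2}=e^{-o(t)}. \tag{20}$$

Let $N$ be the number of ancestors in generation $m$. Let $X$ be the number of children without extant descendants born to the ancestors in earlier generations.

Given $N$, the size $Z_t$ is a sum of $N$ independent terms, each of which exceeds $t$ with probability at least $c$. So $\mathbf P[N\ge\varepsilon t,\ Z_t=n]$ is exponentially small in $t$, for every $\varepsilon>0$.

Next take $z=1+c/t$, with $c$ so small that $z\bar q_s\le\bar q_{s+t}$ for $t/2\le s\le t$. Since $q_{t-m}\le4q_{2t-m}$ for large $t$,

$$\mathbf E[z^X4^{-N};\,N\ge1]\le\sum_{\mathbf s}w_{2t}(\mathbf s)\,q_{2t-m}^{\,N(\mathbf s)}=q_{2t}\le1,$$

where $\mathbf s$ ranges over the trees with all their leaves in generation $m$, and $N(\mathbf s)$ is the number of leaves. Together with (20), these two bounds show that $N=o(t)$ and $X=o(t^2)$ in probability, given $Z_t=n$.

Finally, let $\mathbf s$ be the whole tree of ancestors, which has probability $w_t(\mathbf s)$. In at least $m-N$ of its generations $k<m$, every individual has one child. Deleting such a generation gives a tree $\mathbf s'$ of height $t-1$ with $n$ leaves, and the map $(\mathbf s,k)\mapsto(\mathbf s',k)$ is injective.

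In passing from $w_t(\mathbf s)$ to $w_{t-1}(\mathbf s')$ we drop factors that are at most $1$. In the earlier generations we also replace $\bar q_s$ by $\bar q_{s-1}\ge(1-C/t^2)\bar q_s$. Therefore

$$m\,p_{t-1}(n)\ge p_t(n)\,\mathbf E\big[(m-N)_+(1-C/t^2)^X\,\big|\,Z_t=n\big]=(1-o(1))\,m\,p_t(n).\qquad\square$$

REMARK 5. We have not identified the limit when $n/(\beta t^2)$ lies outside $\Theta$ and stays away from $0$. Individuals with infinitely many children can then appear, as they do for geometric offspring when $n\gg t^2$ [1]. Any limit that is locally finite is still a mixture of the laws in Theorem 6.
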